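\documentclass[10pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parn}{}[subsection]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the image membership problem for locally nilpotent derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Image Membership Problem asks for an algorithm deciding whether a polynomial lies in the image of a locally nilpotent derivation of a polynomial ring. Van den Essen found one for derivations with finitely generated kernel. We prove that none exists in general, even for one fixed triangular derivation over $\Q$. Ideal membership in a fixed ring of invariants, triviality of $\Ga$-torsors over a fixed smooth quasi-affine variety, and finite generation of modules of semi-invariants of linear solvable groups are undecidable as well.
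\end{abstract}
\maketitle

Actions of the additive group $\Ga$ have been studied by algorithmic methods for more than thirty years. Such an action on the affine space over $\Q$ amounts to a locally nilpotent derivation $D$ of $B=\Q[x_{1},\ldots,x_{N}]$, and its two cohomology groups are the kernel and the cokernel of $D$. For the kernel, A. van den Essen \cite{vdE93} gave a procedure which returns a finite set of generators whenever there is one. For the cokernel, he showed how to decide whether a given polynomial belongs to $D(B)$, again provided that the kernel is finitely generated (see \cite[\S 1.4]{vdE00} and \cite[Chapter 8]{Fr17}). This hypothesis holds for $N\leq3$ by a theorem of O. Zariski \cite{Za54}. It also holds for $N=4$ when $D$ is \emph{triangular}, that is, when $Dx_{i}\in\Q[x_{1},\ldots,x_{i-1}]$ for all $i$ \cite{DF01}.

In general the hypothesis fails. Following the counter-examples of M. Nagata \cite{Na60} and P. Roberts \cite{Ro90} to Hilbert's Fourteenth Problem, D. Daigle and G. Freudenburg \cite{DF99} found a triangular derivation in five variables whose kernel is not finitely generated. Such rings still admit a finite description. J. Winkelmann \cite{Wi03} identified them with rings of functions on quasi-affine varieties, and H. Derksen and G. Kemper \cite{DK08} showed how to compute such a variety for actions of unipotent groups.\\

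This article deals with the Image Membership Problem with no hypothesis on the kernel: given $D$ and $g\in B$, decide whether the equation $Dh=g$ has a solution $h\in B$. Two observations suggest that this should be possible. First, if $D$ is homogeneous for some positive weights on the variables, as in the example of \cite{DF99}, the problem is one of finite dimensional linear algebra. Second, if $D\neq0$, we can choose $s\in B$ such that $Ds\neq0$ and $D^{2}s=0$. Then $B[1/Ds]$ is a polynomial ring in $s$ over its ring of constants, and the equation is solved there by an explicit integration. The only question is whether some constant of integration removes the poles.

For linear partial differential equations of higher order, negative results are known. J. Denef and L. Lipshitz \cite{DL84}, for power series solutions, and S. Abramov and M. Petkov\v{s}ek \cite{AP12}, for polynomial ones, deduced them from the unsolvability of Hilbert's Tenth Problem. They use the fact that a polynomial $P(x_{1}\partial_{x_{1}},\ldots,x_{r}\partial_{x_{r}})$ in the Euler operators kills a monomial exactly when its exponent is a zero of $P$. This does not apply to our equation, which has order one and whose operator has no nonzero eigenvalue. Nevertheless, we prove the following.

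\begin{thm*}
For every recursively enumerable set $E\subset\N$, there exist a triangular derivation $D$ of a polynomial ring $B$ over $\Q$ and a computable sequence $(g_{a})_{a\in\N}$ of elements of $\ker D$ such that
\[
g_{a}\in D(B)\quad\Longleftrightarrow\quad a\in E.
\]
In particular, there is a triangular derivation for which the Image Membership Problem is undecidable.
\end{thm*}

For such a derivation, the least degree of a solution of $Dh=g$ is not bounded by any computable function of $\deg g$. Since the equation is linear, nothing changes if solutions are allowed to have coefficients in an extension of $\Q$.

The proof produces a substitute for the Euler operator inside R. Steinberg's version \cite{St97} of Nagata's ring, which is attached to nine points on a cuspidal cubic. This substitute is obtained from the cross-ratio of four spaces of rational functions. Its eigenvalues are the squares of the terms of an arithmetic progression, and its graph is described by linear equations over the ring, with no differentiation. The first section shows that such linear equations can be encoded by a single triangular derivation. In the second section we construct the operator and prove the Theorem. The last section gives applications to $\Ga$-torsors and to semi-invariants of linear groups, and records two questions which we do not settle, among them the decidability of finite generation for $\ker D$.

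\section{A criterion for undecidability}

\subsection{Recollection on Nagata's rings of invariants}

We fix nine distinct rational numbers $t_{0},\ldots,t_{8}$ and let $p_{i}=(t_{i},t_{i}^{3})$ be the corresponding points of the plane curve $f=0$, where $f=y-x^{3}$. Put $\Lambda=\Z^{10}$. For $\alpha=(d;m_{0},\ldots,m_{8})\in\Lambda$, we denote by $I_{\alpha}\subset\Q[x,y]$ the space of polynomials of degree at most $d$ which have multiplicity at least $m_{i}$ at $p_{i}$ for every $i$. It is zero if $d<0$, and there is no condition at $p_{i}$ if $m_{i}\leq0$.

\begin{parn}
Let $\Q[\xi,\eta]$ be the polynomial ring in the variables $\xi_{0},\ldots,\xi_{8},\eta_{0},\ldots,\eta_{8}$. We grade it by $\Lambda$ as follows: the degree of $\xi_{i}$ has $m_{i}=-1$ and all other entries zero, and $\deg\eta_{i}=\deg\xi_{i}+(1;1,\ldots,1)$. A line contains at most three of the points $p_{i}$, so any eight of the vectors $(t_{i},t_{i}^{3},1)$ span $\Q^{3}$. The derivations
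\[
\sum_{i=0}^{8}c_{i}\xi_{i}\frac{\partial}{\partial\eta_{i}},\qquad\text{where }c_{i}\in\Q\text{ and }\sum_{i=0}^{8}c_{i}(t_{i},t_{i}^{3},1)=0,
\]
are homogeneous, commute, and define a linear action of $\Ga^{6}$. We denote by $R=\bigoplus_{\alpha\in\Lambda}R_{\alpha}$ their common kernel, and we put
\[
(X,Y,Z)=\sum_{i=0}^{8}\frac{\eta_{i}}{\xi_{i}}(t_{i},t_{i}^{3},1).
\]
The following description of $R$ goes back to Nagata \cite{Na60}; see also \cite{Mu01,St97}.
\end{parn}

\begin{lem}\label{lem:Nagata}
Let $\alpha=(d;m_{0},\ldots,m_{8})$. For $h\in I_{\alpha}$, let $\tilde{h}$ be the form of degree $d$ such that $\tilde{h}(x,y,1)=h$. The maps
\[
I_{\alpha}\rightarrow R_{\alpha},\qquad h\mapsto\tilde{h}(X,Y,Z)\prod_{i=0}^{8}\xi_{i}^{d-m_{i}}
\]
are isomorphisms, compatible with products.
\end{lem}

\begin{proof}
After inverting the $\xi_{i}$, our derivations become constant vector fields in the variables $\eta_{i}/\xi_{i}$, and their common kernel is $\Q[\xi_{0}^{\pm1},\ldots,\xi_{8}^{\pm1}][X,Y,Z]$. Its elements of degree $\alpha$ are the products $\tilde{h}(X,Y,Z)\prod\xi_{i}^{d-m_{i}}$, where $\tilde{h}$ is any form of degree $d$. For each $i$, we have $(X,Y,Z)=(\eta_{i}/\xi_{i})(t_{i},t_{i}^{3},1)+w$, where the three coordinates of $w$ are algebraically independent and do not involve $\xi_{i}$ or $\eta_{i}$. So if $\tilde{h}\neq0$, the order of the pole of $\tilde{h}(X,Y,Z)$ along $\xi_{i}=0$ equals $d-\mathrm{mult}_{p_{i}}h$. The product is therefore a polynomial if and only if $h\in I_{\alpha}$.
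\end{proof}

\begin{parn}
Let $\omega=(3;1,\ldots,1)$ and let $F\in R_{\omega}$ correspond to $f\in I_{\omega}$. By Lemma \ref{lem:Nagata}, the component of degree $\alpha$ of $R[1/F]$ is identified with the increasing union
\[
M_{\alpha}=\bigcup_{n\geq0}f^{-n}I_{\alpha+n\omega}\subset\Q(x,y).
\]
For $r\geq1$, the ring $R[1/F]^{\otimes r}$ is graded by $\Lambda^{r}$. Its component of degree $\boldsymbol{\alpha}=(\alpha_{1},\ldots,\alpha_{r})$ is $M_{\boldsymbol{\alpha}}=M_{\alpha_{1}}\otimes\cdots\otimes M_{\alpha_{r}}$, which we view as a space of rational functions of $x_{1},y_{1},\ldots,x_{r},y_{r}$. Products in the ring are then ordinary products of functions.
\end{parn}

\subsection{Linear systems and triangular derivations}

\begin{defn}
A \emph{graded linear system} on $r$ factors is a finite system of equations
\begin{equation}\label{eq:system}
\sum_{j}a_{ij}w_{j}=g_{i},\qquad i=1,\ldots,l,
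\end{equation}
in unknowns $w_{j}\in M_{\boldsymbol{\alpha}_{j}}$, with coefficients $a_{ij}\in M_{\boldsymbol{\beta}_{i}-\boldsymbol{\alpha}_{j}}$ and right-hand sides $g_{i}\in M_{\boldsymbol{\beta}_{i}}$, for some prescribed $\boldsymbol{\alpha}_{j},\boldsymbol{\beta}_{i}\in\Lambda^{r}$.
\end{defn}

The degrees of the unknowns are fixed, but the orders of their poles are not. So the unknowns range in general over infinite dimensional spaces.

\begin{prop}\label{prop:criterion}
Fix the degrees and the coefficients of a graded linear system on $r$ factors. There exist a finitely generated ideal $\mathfrak{a}$ in the ring of invariants $A$ of a linear representation of $\Ga^{6r}$, a triangular derivation $D$ of a polynomial ring $B$ with $A\subset\ker D$, and an algorithm attaching to each right-hand side $(g_{i})$ an element $g\in A$, such that the following are equivalent:
\begin{enumerate}
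\item the system \eqref{eq:system} has a solution;
\item $g\in\mathfrak{a}$;
\item $g\in D(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C=\Q[\xi,\eta]^{\otimes r}[v_{1},\ldots,v_{r}]$. Choosing a basis of Nagata's derivations in each factor gives derivations $\partial_{1},\ldots,\partial_{6r}$ of $C$ with common kernel $A_{0}=R^{\otimes r}[v_{1},\ldots,v_{r}]$. Writing $F_{k}$ for the copy of $F$ in the $k$-th factor, we have
\[
R[1/F]^{\otimes r}=A_{0}/(1-v_{1}F_{1},\ldots,1-v_{r}F_{r}).
\]
Elements of this ring are lifted effectively to $A_{0}$ by replacing $1/F_{k}$ with $v_{k}$. Let $\tilde{g}_{i}$ be a lift of $g_{i}$. Let $(b_{ij})$ be the matrix over $A_{0}$ obtained by lifting $(a_{ij})$ and appending, for each $k$, the columns of $(1-v_{k}F_{k})\mathrm{Id}_{l}$.

If \eqref{eq:system} has a solution with arbitrary entries $w_{j}\in R[1/F]^{\otimes r}$, then the components of degree $\boldsymbol{\alpha}_{j}$ of the $w_{j}$ also form a solution. So (1) is equivalent to the condition
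\begin{equation}\label{eq:lifted}
\text{there exist }w_{j}\in A_{0}\text{ such that }\sum_{j}b_{ij}w_{j}=\tilde{g}_{i}\text{ for all }i.
\end{equation}

Let $A=A_{0}[z_{1},\ldots,z_{l}]$, which is the ring of invariants of $\Ga^{6r}$ in $C[z_{1},\ldots,z_{l}]$. Put $\rho_{j}=\sum_{i}b_{ij}z_{i}$ and $g=\sum_{i}\tilde{g}_{i}z_{i}$, and let $\mathfrak{a}\subset A$ be generated by the $\rho_{j}$. Comparing terms of degree one in the $z_{i}$ shows that (2) is equivalent to \eqref{eq:lifted}.

Finally, let $B$ be obtained from $C[z_{1},\ldots,z_{l}]$ by adjoining variables $z'_{1},\ldots,z'_{6r}$ and one variable $u_{j}$ for each column of $(b_{ij})$. Set
\[
D=\sum_{k=1}^{6r}z'_{k}\partial_{k}+\sum_{j}\rho_{j}\frac{\partial}{\partial u_{j}}.
\]
This derivation kills $A$. It is triangular if we list first the variables $\xi,v,z,z'$, then the variables $\eta$, and then the variables $u$. Grade $B$ by $\Z^{2}$, with $C$ in degree zero and
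\[
\deg z'_{k}=(1,0),\qquad\deg z_{i}=(1,1),\qquad\deg u_{j}=(0,1).
\]
Then $D$ is homogeneous of degree $(1,0)$ and $g$ is homogeneous of degree $(1,1)$. So if $g\in D(B)$, it has a preimage of degree $(0,1)$, that is, of the form $\sum_{j}w_{j}u_{j}$ with $w_{j}\in C$. Since
\[
D\Big(\sum_{j}w_{j}u_{j}\Big)=\sum_{k,j}(\partial_{k}w_{j})z'_{k}u_{j}+\sum_{i}\Big(\sum_{j}b_{ij}w_{j}\Big)z_{i},
\]
condition (3) is also equivalent to \eqref{eq:lifted}.
\end{proof}

\section{Undecidability for triangular derivations}

From now on, we take
\[
(t_{0},\ldots,t_{8})=(-3,1,2,-1,-2,3,4,-4,-11).
\]
These integers are pairwise distinct modulo $11$ and their sum is $-11$. For $n\geq0$ we put
\[
s_{n}=-t_{0}-n\sum_{i=0}^{8}t_{i}=11n+3.
\]
We keep track of integrality over the local ring $\cO=\Z_{(11)}$, in which $2$, $3$ and all the $s_{n}$ are units. This will be needed for Lemma \ref{lem:nonvanishing}.

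\subsection{An operator defined by four subspaces}

\begin{parn}
Let $\gamma=(1;1,0,\ldots,0)$. For $j=1,\ldots,4$, let $\gamma_{j}$ be obtained from $\gamma$ by setting $m_{j}=1$. The spaces $V_{j}=M_{\gamma_{j}}$ are subspaces of $V=M_{\gamma}$. In the ring $R[1/F]$, the inclusion $V_{j}\subset V$ is the multiplication by $\xi_{j}$. For $n\geq0$, we define free $\cO$-modules
\[
\cV^{n}=f^{-n}(I_{\gamma+n\omega}\cap\cO[x,y]),\qquad\cV_{j}^{n}=f^{-n}(I_{\gamma_{j}+n\omega}\cap\cO[x,y]),
\]
and we let $\cV^{-1}=\cV_{j}^{-1}=0$. They increase with $n$, and their unions span $V$ and $V_{j}$ over $\Q$.
\end{parn}

\begin{parn}
Let $h\in I_{\gamma+n\omega}$. Since $\deg h\leq3n+1$, the polynomial $h(t,t^{3})$ has degree at most $9n+3$ and has no term in $t^{9n+2}$. It is divisible by
\[
\Delta_{n}(t)=(t-t_{0})\prod_{i=0}^{8}(t-t_{i})^{n}=t^{9n+1}+s_{n}t^{9n}+\cdots.
\]
Hence
\[
\res_{n}(h/f^{n})=h(t,t^{3})/\Delta_{n}(t)
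\]
is a linear combination of $t^{2}-s_{n}t$ and $1$. If $h\in I_{\gamma_{j}+n\omega}$, this polynomial vanishes at $t_{j}$, so it is a multiple of
\[
q_{j,n}=t^{2}-s_{n}t+t_{j}(s_{n}-t_{j}).
\]
\end{parn}

\begin{lem}\label{lem:graded}
For every $n\geq0$, the map $\res_{n}$ induces isomorphisms
\[
\cV^{n}/\cV^{n-1}\simeq\cO(t^{2}-s_{n}t)\oplus\cO\qquad\text{and}\qquad\cV_{j}^{n}/\cV_{j}^{n-1}\simeq\cO q_{j,n}.
\]
Moreover $\dim I_{\gamma_{j}+n\omega}=n+1$, and the multiplicity conditions defining this space are linearly independent on polynomials of degree at most $3n+1$.
\end{lem}

\begin{proof}
The spaces $I_{\alpha}$ and the maps $\res_{n}$ make sense over $\mathbb{F}_{11}$ too, and we first argue over either of the fields $\Q$ and $\mathbb{F}_{11}$. If $h(t,t^{3})=0$, then $h=fh'$. Division by $f$ lowers the degree by three and each multiplicity by one. So the kernel of $\res_{n}$ on $f^{-n}I_{\gamma+n\omega}$ is $f^{-(n-1)}I_{\gamma+(n-1)\omega}$, which is zero for $n=0$. The same holds for $\gamma_{j}$. By induction,
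\[
\dim I_{\gamma+n\omega}\leq2(n+1)\qquad\text{and}\qquad\dim I_{\gamma_{j}+n\omega}\leq n+1.
\]
Counting conditions gives
\[
\dim I_{\gamma+n\omega}\geq\binom{3n+3}{2}-\binom{n+2}{2}-8\binom{n+1}{2}=2(n+1),
\]
and $I_{\gamma_{j}+n\omega}$ is cut out by $n+1$ further conditions. So both upper bounds are attained, the conditions are independent, and both maps $\res_{n}$ are surjective.

Now $I_{\gamma+n\omega}\cap\cO[x,y]$ is a saturated submodule of $\cO[x,y]$. Its reduction modulo $11$ thus embeds in the corresponding space over $\mathbb{F}_{11}$, and equals it because the dimensions agree. Since $\Delta_{n}$ is monic, $\res_{n}$ maps $\cV^{n}$ into $\cO(t^{2}-s_{n}t)\oplus\cO$, and it is onto by Nakayama's Lemma. Its kernel is $\cV^{n-1}$ because $f$ is monic in $y$. The same argument applies to $\cV_{j}^{n}$.
\end{proof}

The next construction is the usual passage from four subspaces to an endomorphism, as in \cite{GP70}.

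\begin{prop}\label{prop:Theta}
There is a linear automorphism $\Theta$ of $V_{1}$ with the following properties.
\begin{enumerate}
\item It preserves each $\cV_{1}^{n}$ and acts on $\cV_{1}^{n}/\cV_{1}^{n-1}$ as multiplication by $s_{n}^{2}$.
\item For $\varphi,\psi\in V_{1}$, one has $\psi=\Theta\varphi$ if and only if there exist $w_{2}\in V_{2}$, $w_{3}\in V_{3}$ and $w_{4}\in V_{4}$ such that
\begin{equation}\label{eq:Theta}
\psi=w_{2}+w_{4}\qquad\text{and}\qquad9(\psi-\varphi)=8(w_{2}-w_{3}).
\end{equation}
These elements are then unique.
\end{enumerate}
\end{prop}

\begin{proof}
The constant terms of $q_{1,n},\ldots,q_{4,n}$ are respectively
\[
s_{n}-1,\qquad2s_{n}-4,\qquad-s_{n}-1,\qquad-2s_{n}-4.
\]
Thus $q_{1,n}-q_{3,n}=2s_{n}$ and $q_{2,n}-q_{4,n}=4s_{n}$ are units of $\cO$. By Lemma \ref{lem:graded} and induction on $n$,
\[
\cV^{n}=\cV_{1}^{n}\oplus\cV_{3}^{n}=\cV_{2}^{n}\oplus\cV_{4}^{n}.
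\]
Let $\pi:V\rightarrow V_{1}$ be the projection along $V_{3}$ and let $\pi':V\rightarrow V_{2}$ be the projection along $V_{4}$. The maps they induce on $\cV^{n}/\cV^{n-1}$ satisfy
\[
\pi'(q_{1,n})=\frac{3(s_{n}+1)}{4s_{n}}q_{2,n},\qquad\pi(q_{2,n})=\frac{3(s_{n}-1)}{2s_{n}}q_{1,n}.
\]
So the endomorphism $\mathrm{id}-\frac{8}{9}\pi\pi'$ of $V_{1}$ preserves each $\cV_{1}^{n}$ and acts on $\cV_{1}^{n}/\cV_{1}^{n-1}$ by the unit $1-(s_{n}^{2}-1)/s_{n}^{2}=s_{n}^{-2}$. It is therefore bijective on each $\cV_{1}^{n}$, and its inverse $\Theta$ satisfies (1).

The first equation in \eqref{eq:Theta} says that $w_{2}=\pi'\psi$ and $w_{4}=\psi-\pi'\psi$. Given this, the second one says that $w_{3}=w_{2}-\pi w_{2}$ and $9(\psi-\varphi)=8\pi\pi'\psi$. This proves (2).
\end{proof}

The numbers $s_{n}^{2}$ are pairwise distinct. So $V_{1}$ has a basis $(e_{n})_{n\geq0}$, unique up to scaling its members, such that
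\[
\Theta e_{n}=s_{n}^{2}e_{n}.
\]
The vector $e_{n}$ lies in $f^{-n}I_{\gamma_{1}+n\omega}$, and it can be computed from $n$ by linear algebra in the finite dimensional space $I_{\gamma+n\omega}$.

\subsection{Evaluation at a rational point}

To obtain inhomogeneous equations, we need a rational point at which none of the functions $e_{n}$ vanishes. We choose it $11$-adically close to the cubic:
\[
p_{*}=(x_{*},y_{*})=(5,5^{3}+11^{3}).
\]
Since $f(p_{*})=11^{3}\neq0$, every element of every $M_{\alpha}$ is regular at $p_{*}$.

\begin{lem}\label{lem:nonvanishing}
For every $n\geq0$, $e_{n}(p_{*})\neq0$.
\end{lem}

\begin{proof}
Let $\ord$ be the $11$-adic valuation. By Lemma \ref{lem:graded}, we can choose $b_{m}=h_{m}/f^{m}\in\cV_{1}^{m}$ with $\res_{m}(b_{m})=q_{1,m}$, and then $b_{0},\ldots,b_{n}$ is an $\cO$-basis of $\cV_{1}^{n}$. Modulo $11$, we have
\[
h_{m}(p_{*})\equiv h_{m}(5,5^{3})=\Delta_{m}(5)q_{1,m}(5).
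\]
This is a unit, because no $t_{i}$ is congruent to $5$ and $q_{1,m}(5)=4(6-s_{m})\equiv1$. Hence $\ord b_{m}(p_{*})=-3m$.

Scale $e_{n}$ so that $e_{n}=\sum_{k=0}^{n}c_{k}b_{n-k}$ with $c_{0}=1$. By Proposition \ref{prop:Theta}(1), comparing the coefficients of $b_{n-k}$ in $\Theta e_{n}=s_{n}^{2}e_{n}$ gives
\[
(s_{n}^{2}-s_{n-k}^{2})c_{k}\in\cO c_{0}+\cdots+\cO c_{k-1},\qquad k=1,\ldots,n.
\]
Here $s_{n}^{2}-s_{n-k}^{2}=11k(s_{n}+s_{n-k})$, and $s_{n}+s_{n-k}\equiv6$ is a unit. By induction, $\ord c_{k}\geq-k-\ord(k!)\geq-2k$. It follows that
\[
\ord\big(c_{k}b_{n-k}(p_{*})\big)\geq-3n+k,
\]
with equality for $k=0$. So $\ord e_{n}(p_{*})=-3n$.
\end{proof}

From now on we normalize the eigenvectors by $e_{n}(p_{*})=1$. Let $\lambda=(1;0,\ldots,0)$ and $W=M_{\gamma_{1}+\lambda}$. Vanishing at $p_{*}$ is expressed by a linear equation, as follows.

\begin{lem}\label{lem:vanishing}
Every $\varphi\in V_{1}$ such that $\varphi(p_{*})=0$ is of the form $(x-x_{*})w+(y-y_{*})w'$ with $w,w'\in W$.
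\end{lem}

\begin{proof}
Fix $n\geq0$ and write $J_{k}=I_{\gamma_{1}+n\omega+k\lambda}$. By Lemma \ref{lem:graded}, the multiplicity conditions are independent in degree $3n+1$, hence in all larger degrees. So
\[
\dim J_{0}=n+1,\qquad\dim J_{1}=4n+4,\qquad\dim J_{2}=7n+8.
\]
Consider the map $J_{1}\oplus J_{1}\rightarrow J_{2}$, $(h,h')\mapsto(x-x_{*})h+(y-y_{*})h'$. An element of its kernel has the form $((y-y_{*})h'',-(x-x_{*})h'')$ with $\deg h''\leq3n+1$. As $x-x_{*}$ vanishes at none of the points $p_{i}$, we have $h''\in J_{0}$. So the kernel is isomorphic to $J_{0}$, and the image has dimension $7n+7$. The image is contained in the subspace of elements of $J_{2}$ vanishing at $p_{*}$. This subspace is proper since it does not contain $f^{n}e_{n}$, so the two are equal. We conclude by taking $n$ such that $f^{n}\varphi\in J_{0}$.
\end{proof}

\subsection{Encoding Diophantine equations}

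\begin{prop}\label{prop:HP}
From a polynomial $P\in\Q[T_{1},\ldots,T_{r}]$, one can compute a graded linear system $(H_{P})$ on $r$ factors, with zero right-hand sides and a distinguished unknown $\varphi\in V_{1}^{\otimes r}$, such that:
\begin{enumerate}
\item the projection to $\varphi$ is an isomorphism from the space of solutions onto the span of the tensors $e_{n_{1}}\otimes\cdots\otimes e_{n_{r}}$ for which $P(s_{n_{1}}^{2},\ldots,s_{n_{r}}^{2})=0$;
\item each coefficient, viewed in $R[1/F]^{\otimes r}$, is a rational multiple of one of the variables $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta_{k}$ denote $\Theta$ acting on the $k$-th factor of $V_{1}^{\otimes r}$. The tensors $e_{n_{1}}\otimes\cdots\otimes e_{n_{r}}$ form a common eigenbasis of the $\Theta_{k}$, so the span in (1) is the kernel of $P(\Theta_{1},\ldots,\Theta_{r})$.

Write $P=\sum_{\nu}P_{\nu}T^{\nu}$, where $\nu$ runs over the exponents in $\N^{r}$ of total degree at most some $d$. Introduce an unknown $\varphi_{\nu}\in V_{1}^{\otimes r}$ for each such $\nu$, and let $\varphi=\varphi_{0}$. For each $\nu\neq0$, choose $k$ with $\nu_{k}>0$, and let $\nu'$ be obtained from $\nu$ by lowering $\nu_{k}$ by one. Impose the equations \eqref{eq:Theta} on the pair $(\varphi_{\nu'},\varphi_{\nu})$ in the $k$-th factor, with three new unknowns in the spaces
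\[
V_{1}^{\otimes(k-1)}\otimes V_{j}\otimes V_{1}^{\otimes(r-k)},\qquad j=2,3,4.
\]
Tensoring with a vector space is exact. So by Proposition \ref{prop:Theta}(2), these equations are solvable exactly when $\varphi_{\nu}=\Theta_{k}\varphi_{\nu'}$, and they then determine the new unknowns. Finally, impose $\sum_{\nu}P_{\nu}\varphi_{\nu}=0$, regarded as an equation in $V\otimes V_{1}^{\otimes(r-1)}$. The resulting system satisfies (1). Each of its coefficients is a rational multiple of an inclusion $V_{j}\subset V$ in one factor, which gives (2).
\end{proof}

\begin{lem}\label{lem:integers}
Let $\Sigma=\{s_{n}^{2}:n\geq0\}$. There is an affine linear form $\ell$ in $25$ variables with rational coefficients which maps $\Sigma^{25}$ onto $\Z$, with infinite fibers.
\end{lem}

\begin{proof}
Let $\mu(T)=(T-9)/11$, so that $\mu_{n}=\mu(s_{n}^{2})=11n^{2}+6n$ is an integer. Put
\[
\ell=\mu(T_{1})-\mu(T_{2})-\mu(T_{3})+\mu(T_{4})+\sum_{i=5}^{25}\mu(T_{i}).
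\]
For $k\in\Z$ and every $n\geq|k|$, we have $\mu_{n+k+1}-\mu_{n+k}-\mu_{n+1}+\mu_{n}=22k$. So the first four terms take each value in $22\Z$ infinitely often. Since $\mu_{0}=0$ and $\mu_{1}=17$, the remaining sum takes the values $17j$ for $0\leq j\leq21$, and these cover all classes modulo $22$.
\end{proof}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma93} in the following form. For every recursively enumerable set $E'\subset\N$, there is a polynomial $P_{0}\in\Z[T,Y_{1},\ldots,Y_{m}]$ such that $b\in\N$ belongs to $E'$ if and only if $P_{0}(b,Y_{1},\ldots,Y_{m})$ has a zero in $\Z^{m}$.

\begin{proof}[Proof of the Theorem]
Choose $P_{0}$ for the set $E'=\{s_{a}^{2}:a\in E\}$. Substitute $T_{1}$ for $T$, and substitute for each $Y_{i}$ a copy of $\ell$ in its own $25$ variables. By Lemma \ref{lem:integers}, we obtain a polynomial $P$ in $r=25m+1$ variables such that
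\begin{equation}\label{eq:dioph}
a\in E\quad\Longleftrightarrow\quad P(s_{a}^{2},s_{n_{2}}^{2},\ldots,s_{n_{r}}^{2})=0\text{ for some }n_{2},\ldots,n_{r}\geq0.
\end{equation}
Add to $(H_{P})$ unknowns $w_{k},w'_{k}\in V_{1}^{\otimes(k-1)}\otimes W\otimes V_{1}^{\otimes(r-k)}$ for $k=2,\ldots,r$, and the equation
\begin{equation}\label{eq:last}
\varphi-\sum_{k=2}^{r}\big((x_{k}-x_{*})w_{k}+(y_{k}-y_{*})w'_{k}\big)=e_{a}\otimes e_{0}^{\otimes(r-1)}
\end{equation}
in $V_{1}\otimes M_{\gamma_{1}+2\lambda}^{\otimes(r-1)}$. Since $1\in M_{2\lambda}$ and $x-x_{*},y-y_{*}\in M_{\lambda}$, this is a graded linear system. Only its right-hand side depends on $a$, and it does so computably. We claim that the system is solvable if and only if $a\in E$.

Let $\varepsilon:V_{1}^{\otimes r}\rightarrow V_{1}$ be the evaluation of the last $r-1$ factors at $p_{*}$. It maps $e_{n_{1}}\otimes\cdots\otimes e_{n_{r}}$ to $e_{n_{1}}$. Given a solution, Proposition \ref{prop:HP} and \eqref{eq:dioph} show that $\varepsilon(\varphi)$ lies in the span of the $e_{n}$ with $n\in E$. On the other hand, \eqref{eq:last} gives $\varepsilon(\varphi)=e_{a}$. So $a\in E$.

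Conversely, let $a\in E$ and choose $n_{2},\ldots,n_{r}$ as in \eqref{eq:dioph}. Then $\varphi=e_{a}\otimes e_{n_{2}}\otimes\cdots\otimes e_{n_{r}}$ extends to a solution of $(H_{P})$, and
\[
\varphi-e_{a}\otimes e_{0}^{\otimes(r-1)}=\sum_{k=2}^{r}e_{a}\otimes e_{0}^{\otimes(k-2)}\otimes(e_{n_{k}}-e_{0})\otimes e_{n_{k+1}}\otimes\cdots\otimes e_{n_{r}}.
\]
Each $e_{n_{k}}-e_{0}$ vanishes at $p_{*}$, so Lemma \ref{lem:vanishing} provides $w_{k}$ and $w'_{k}$ satisfying \eqref{eq:last}. This proves the claim.

Proposition \ref{prop:criterion} now yields the derivation $D$ and the elements $g_{a}$. The last assertion follows by choosing $E$ non-recursive.
\end{proof}

Condition (2) of Proposition \ref{prop:criterion} gives the following at the same time.

\begin{cor}
There is a linear representation of a vector group $\Ga^{k}$ over $\Q$ whose ring of invariants contains a finitely generated ideal with undecidable membership problem.
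\end{cor}

\section{Complements and open questions}

\subsection{Undecidability for automorphisms and torsors}

In this subsection, $D$ is a triangular derivation of $B=\Q[x_{1},\ldots,x_{N}]$ with undecidable Image Membership Problem.

\begin{cor}
For the triangular automorphism $\sigma=\exp(D)$ of $B$, no algorithm decides whether a given polynomial is of the form $\sigma(h)-h$ with $h\in B$.
\end{cor}

\begin{proof}
We have $\sigma-\mathrm{id}=D\circ\sum_{k\geq0}D^{k}/(k+1)!$. The second factor is bijective because $D$ is locally nilpotent. So $\sigma-\mathrm{id}$ and $D$ have the same image.
\end{proof}

The next proof uses the classical induction from $\Ga$ to $\mathrm{SL}_{2}$; compare \cite{Wi03}.

\begin{cor}
There is a smooth quasi-affine variety $S$ over $\Q$ such that no algorithm decides whether a given $\Ga$-torsor over $S$ is trivial.
\end{cor}

\begin{proof}
View $\mathrm{SL}_{2}\rightarrow\mathrm{SL}_{2}/\Ga=\A^{2}\setminus\{0\}$ as a Zariski locally trivial $\Ga$-torsor. Let $S=\mathrm{SL}_{2}\times^{\Ga}\A^{N}$ be the $\A^{N}$-bundle associated with the action defined by $D$. It is smooth. There is an equivariant closed embedding of $\A^{N}$ in a finite dimensional $\Ga$-module $L$. By the Jordan normal form, the action on $L$ extends to $\mathrm{SL}_{2}$. So $S$ is closed in $\mathrm{SL}_{2}\times^{\Ga}L\simeq(\A^{2}\setminus\{0\})\times L$, and hence is quasi-affine.

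For $g\in B$, the derivation $D+g\,\partial/\partial\tau$ of $B[\tau]$ defines a $\Ga$-action on $\A^{N+1}$ which commutes with the translations in $\tau$. The associated bundle $S_{g}=\mathrm{SL}_{2}\times^{\Ga}\A^{N+1}$ is thus a $\Ga$-torsor over $S$, computable from $g$. Its sections correspond to the functions $h\in\Q[\mathrm{SL}_{2}]\otimes B$ such that $\delta h=g$, where $\delta$ is the derivation of the diagonal action on $\mathrm{SL}_{2}\times\A^{N}$. The constants form a direct summand of the $\mathrm{SL}_{2}$-module $\Q[\mathrm{SL}_{2}]$. So $B$ has a $\delta$-stable complement in $\Q[\mathrm{SL}_{2}]\otimes B$, and $S_{g}$ is trivial if and only if $g\in D(B)$.
\end{proof}

\subsection{Semi-invariants of linear groups}

The systems $(H_{P})$ have linear coefficients, so they can be encoded by linear actions, at the price of adding a torus to the group.

\begin{thm}\label{thm:linear}
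Consider as input a linear representation $L$ over $\Q$ of a group $G$ of the form $\Ga^{k}\rtimes\Gm^{m}$, together with a character $\chi$ of $G$. Let $\Q[L]_{\chi}$ be the module of semi-invariant polynomials of weight $\chi$. No algorithm decides whether $\Q[L]_{\chi}$ is zero, and no algorithm decides whether it is finitely generated over $\Q[L]^{G}$. This holds even for inputs such that $\Q[L]^{G}$ is a polynomial ring.
\end{thm}

\begin{proof}
Let $P_{0}$ be a polynomial with integer coefficients. Substitute for each of its variables a separate copy of the form $\ell$ of Lemma \ref{lem:integers}, and call the result $P\in\Q[T_{1},\ldots,T_{r}]$. By Proposition \ref{prop:HP}, the space $K$ of solutions of $(H_{P})$ is zero if $P_{0}$ has no integer zero, and is infinite dimensional otherwise.

Write $(H_{P})$ as $\sum_{j}a_{ij}w_{j}=0$ with $w_{j}\in M_{\boldsymbol{\alpha}_{j}}$. Let $\Q[L]$ be obtained from $\Q[\xi,\eta]^{\otimes r}$ by adjoining one variable $u_{j}$ for each unknown. Grade it by $\Lambda^{r}\times\Z$, keeping the degrees of the old variables in $\Lambda^{r}\times\{0\}$ and setting $\deg u_{j}=(-\boldsymbol{\alpha}_{j},1)$. Consider Nagata's derivations in each factor, together with the derivations $\sum_{j}a_{ij}\partial/\partial u_{j}$. All of them kill the variables $\xi$ and map the other variables to linear forms in the $\xi$. So they commute and generate a vector group $U$ acting linearly. They are homogeneous, so $U$ is normalized by the torus $\mathbb{T}$ with character group $(\Lambda/\Z\omega)^{r}\times\Z$. Let $G=U\rtimes\mathbb{T}$ and let $\chi$ be the character $(0,1)$.

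The ring $\Q[L]^{G}$ is the $r$-th tensor power of $\bigoplus_{n\in\Z}R_{n\omega}$. The terms with $n<0$ vanish. If $n\geq1$ and $h\in I_{n\omega}$, then $h(t,t^{3})=c\prod_{i}(t-t_{i})^{n}$ for a constant $c$. The coefficient of $t^{9n-1}$ is $0$ on the left and $11nc$ on the right. So $c=0$ and $f$ divides $h$. By induction $I_{n\omega}=\Q f^{n}$, and thus $\Q[L]^{G}=\Q[F_{1},\ldots,F_{r}]$.

The module $\Q[L]_{\chi}$ consists of the sums $\sum_{j}w_{j}u_{j}$ such that $\sum_{j}a_{ij}w_{j}=0$ for all $i$, where each $w_{j}\in R^{\otimes r}$ has all its homogeneous components in degrees congruent to $\boldsymbol{\alpha}_{j}$ modulo $(\Z\omega)^{r}$. It is torsion free, and inverting the $F_{i}$ turns it into $K\otimes\Q[F_{1}^{\pm1},\ldots,F_{r}^{\pm1}]$. So it is zero if $P_{0}$ has no integer zero, and has infinite rank over $\Q[L]^{G}$ otherwise. Either algorithm would therefore solve Hilbert's Tenth Problem, which is impossible \cite{Ma93}.
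\end{proof}

\begin{cor}\label{cor:rings}
No algorithm decides, given an action of a connected solvable linear algebraic group on a finitely generated commutative $\Q$-algebra, whether the ring of invariants is finitely generated.
\end{cor}

\begin{proof}
In the notation of the previous proof, let $C=\Q[\xi,\eta]^{\otimes r}$. Let $C'$ be the $G$-stable $C$-module $C\oplus\bigoplus_{j}Cu_{j}\subset\Q[L]$, with its $G$-action twisted by $\chi^{-1}$. Then $G$ acts on the finitely generated algebra $C\oplus C'$, in which $C'$ is an ideal of square zero. The ring of invariants is the square-zero extension $\Q[F_{1},\ldots,F_{r}]\oplus\Q[L]_{\chi}$. It is finitely generated if and only if the module $\Q[L]_{\chi}$ is.
\end{proof}

\subsection{Undecidability for kernels and slices?}

The algebras in Corollary \ref{cor:rings} are not reduced. Our method controls only the semi-invariants of degree one in the variables $u_{j}$, whereas a reduced example would involve all degrees. In particular, we do not know whether finite generation of the kernel of a locally nilpotent derivation of a polynomial ring is decidable.

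A second question concerns the case $g=1$ of the Image Membership Problem, that is, the existence of a slice. The derivations of Proposition \ref{prop:criterion} vanish where all the variables $z$ and $z'$ do, so they never have a slice, and our results say nothing about this case.

Finally, we made no attempt to minimize the number of variables in the Theorem. By \cite{DF01} and van den Essen's algorithm, a triangular derivation with undecidable Image Membership Problem needs at least five.

\end{document}
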